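\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scr}{\mathrm{sc}}
\newcommand{\ve}{\varepsilon}

\title{Mechanisms under Privacy-Preserving Noise\\ beyond Binary Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner decides on a public good from reports that have been randomized for privacy. She trades revenue and surplus against noise sensitivity, the probability that the randomization changes her decision. Pourbabaee and Echenique found threshold rules to be asymptotically optimal for identical agents with two types, and asked about richer environments. We solve the problem for arbitrary finite type spaces, with regular priors and reversible, order-preserving noise that may differ across agents. For every number of agents, an optimal rule thresholds an ironed virtual surplus. In large economies the frontier depends on the primitives only through one probability measure, the noise spectrum. Threshold rules are optimal exactly when this measure is a point mass. Otherwise no rule that adds up individual scores is optimal at any interior point of the frontier. We also give the frontier in closed form within a factor of four.
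\end{abstract}

\section{Introduction}

Randomizing each report before the planner sees it protects agents without a trusted intermediary. It also means that a public decision can be overturned by chance. \citet{PE} asked how much revenue a planner must give up to make this unlikely. Their agents are identical, have two types, and have their reports flipped at a common rate. Their answer is to count the favorable reports and to move the threshold away from one half.

Actual valuations take more than two values. Privacy devices often confuse nearby values more than distant ones, and some agents demand more protection than others. Pourbabaee and Echenique leave richer type spaces open, and point out that their methods are tied to the binary structure. The natural guess is that their answer survives once votes are replaced by suitable scores, as it does in the classical theory, where the planner adds up virtual values. We show that this guess is wrong, and we find the optimal mechanisms.

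Our first theorem is exact for every number of agents. The planner should provide the good when an \emph{ironed} virtual surplus is positive. The ironing pulls the value of each profile toward the values of the profiles with which the noise confuses it. The resulting rule is monotone and treats identical agents alike. Incentive constraints therefore do not bind, and anonymity is a conclusion rather than a hypothesis.

Our second theorem concerns large economies. Decompose the variance of virtual surplus along the eigenvectors of the privacy devices, and record how much falls on each eigenvalue. We call the resulting probability measure on $[0,1]$ the \emph{noise spectrum}. It determines the limiting frontier, whatever the type spaces, priors and devices. The frontier improves when the spectrum becomes more dispersed. The binary model has a one-point spectrum, so it is the least favorable case for a given average level of noise.

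Our third theorem is a dichotomy. With a one-point spectrum, threshold rules are optimal among all rules. With any other spectrum, every lottery over scoring rules lies strictly inside the frontier, and its noise sensitivity can exceed the optimum by an unbounded factor. The economics changes as well. In the binary model the first units of robustness have a positive marginal cost in revenue. With any other spectrum their marginal cost is zero.

Our last theorem shows how much of the simple answer remains. It determines the frontier within a factor of four by an explicit formula. Lotteries over scoring rules always secure a quarter of the optimal payoff, and they are nearly optimal when the noise is small.

\paragraph{Related Literature.}
The closest work is \citet{PE}, whose objective we adopt. The privacy model goes back to \citet{Warner} and \citet{DMNS}. Virtual values and ironing are due to \citet{Myerson}, and the $\sqrt n$ scale of revenue from a public good to \citet{MP}.

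The analysis of the binary model rests on the Majority is Stablest theorem of \citet{MOO}, which derives from \citet{Borell}. \citet{Mossel} extends it to general product spaces. These results fix the probability of provision and assume small influences. Half-spaces are then optimal for any noise, because the rule can use the least noisy statistic alone. A revenue constraint forces the rule to use noisier statistics too. Our proof of the limit theorem uses a duality between cuts and flows, and needs no assumption on influences.

The ironing operation is the total-variation denoising of \citet{ROF}. Its connection with minimum cuts is well known; see \citet{CD}, and \citet{MST} for reversible chains. Our contribution there is the application to mechanisms, including monotonicity. Our argument against half-spaces is a first variation, in the spirit of \citet{HMN}, who rule out flat partitions into three or more cells of unequal measure. For recent work on many alternatives see \citet{Heilman} and \citet{Lu}. The smoothing in the proof of Theorem~\ref{thm:size} follows \citet{Ledoux} and \citet{Neeman}, and the treatment of large scores follows the critical-index method of \citet{Servedio}.

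\section{Model}

\subsection{Mechanisms and Preferences}
There are $n$ agents and a public good that costs $C$. Agent $i$ has a private value $x_i$ in a finite set $\Theta_i\subset\mathbb R$. Values are independent, and the prior $\pi_i$ has full support. An agent's utility is her value, if the good is provided, minus her payment. Her outside option is zero.

The virtual value of type $\theta$ is
\[
w_i(\theta)=\theta-(\theta^+-\theta)\,\frac{\Prob(x_i>\theta)}{\pi_i(\theta)},
\]
where $\theta^+$ is the next higher type; at the top type $w_i(\theta)=\theta$. We assume that each $w_i$ is nondecreasing.

An \emph{allocation rule} is a map $f:\prod_i\Theta_i\to[0,1]$. The planner draws a public uniform variable $U$ and provides the good at profile $y$ if $f(y)>U$. A rule is thus a lottery over its level sets, and is \emph{deterministic} if it is $\{0,1\}$-valued. A \emph{scoring rule} has the form $\one\{\sum_i s_i(y_i)>t\}$, for any functions $s_i$ and any $t$. Constant rules, majority and weighted majority are scoring rules.

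\subsection{Noisy Reports}
When agent $i$ reports $m$, the planner receives $y_i$ drawn from $Q_i(m,\cdot)$, independently across agents. Allocations and payments depend only on $y$.

\begin{assumption}\label{as:noise}
Each $Q_i$ is reversible with respect to $\pi_i$, has positive eigenvalues, and maps nondecreasing functions to nondecreasing functions.
\end{assumption}

This covers flips at individual rates $\delta_i<1/2$ with uniform binary priors. It covers randomized response, which replaces the report by a draw from the prior with some probability less than one. It also covers the discrete analogues $e^{-sL}$ and $(I+sL)^{-1}$ of Gaussian and Laplace noise, where $-L$ generates a $\pi_i$-reversible birth--death chain. Under truthful reporting the pair $(x,y)$ is exchangeable.

\subsection{Quantifications}
The \emph{noise sensitivity} of $f$ is the probability that the decisions at $x$ and $y$ differ:
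\begin{equation}\label{eq:coarea}
\NS[f]=\E|f(x)-f(y)|=\int_0^1\NS\big[\one\{f>u\}\big]\dd u .
\end{equation}
For any other public lottery over deterministic rules, noise sensitivity is the average over the lottery. It is at least $\NS$ of the mean rule, so other lotteries add nothing to the planner's options.

A rule is \emph{implementable} if some payments make it Bayesian incentive compatible and interim individually rational. Let $\mathsf R[f]$ be the largest expected revenue from such payments and $\mathsf S[f]$ the expected surplus, both net of cost. The planner's \emph{payoff} is $\Pi[f]=\alpha\mathsf R[f]+(1-\alpha)\mathsf S[f]$ for some $\alpha\in[0,1]$. Lemma~\ref{lem:impl} below shows that
\begin{equation}\label{eq:W}
\Pi[f]=\E[f(y)W(y)],\qquad W(y)=\sum_i\psi_i(y_i)-C,\qquad \psi_i=Q_i\big(\alpha w_i+(1-\alpha)\,\mathrm{id}\big).
\end{equation}
We call $W$ the \emph{virtual surplus}, and use \eqref{eq:W} to define $\Pi$ for all rules.

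Let $\sigma_n^2>0$ be the variance of $W$. The \emph{frontier} is
\[
F_n(\eta)=\max\{\Pi[f]/\sigma_n:\ \NS[f]\le\eta,\ f\text{ implementable}\}.
\]
For $\alpha=1$ this is the inverse of the problem of minimizing noise sensitivity at a revenue target. We write $F_n^{\scr}$ for the frontier of lotteries over implementable scoring rules. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$.

\section{Main Results}

\subsection{Finite Economies}
Fix a price $\kappa>0$ for noise sensitivity. The \emph{ironed virtual surplus} is the unique function $v$ that minimizes
\begin{equation}\label{eq:rof}
\tfrac12\,\E\big(v(y)-W(y)\big)^2+\kappa\,\E|v(y)-v(x)| .
\end{equation}
A \emph{flow} is a function $g$ of two profiles with $|g|\le1$ and $g(y,x)=-g(x,y)$.

\begin{theorem}\label{thm:finite}
For every $n$ the following hold.
\begin{enumerate}
\item[(i)] The function $v$ is nondecreasing and symmetric in identical agents. It satisfies
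\begin{equation}\label{eq:iron}
v(y)=W(y)-2\kappa\,\E[g(y,x)\mid y]
\end{equation}
for a flow $g$ that equals the sign of $v(y)-v(x)$ whenever this difference is nonzero.
\item[(ii)] The rule $\one\{v>0\}$ maximizes $\Pi-\kappa\NS$ over all rules, with value $\E v^+$. Every maximizer equals $1$ where $v>0$ and $0$ where $v<0$.
\item[(iii)] For any attainable targets for revenue and surplus, the least noise sensitivity is achieved by a lottery over at most three deterministic rules. Each is nondecreasing, symmetric in identical agents, and implementable in dominant strategies.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:iron} gives a profile a bonus when the true profile behind it is likely to rank higher, and a penalty when it is likely to rank lower. For identical agents, \eqref{eq:rof} reduces to a convex program over the histograms of reports.

\subsection{Large Economies}
Let $(e_{ij})_j$ be an orthonormal eigenbasis of $Q_i$ on the mean-zero functions in $L^2(\pi_i)$, with eigenvalues $\rho_{ij}$.

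\begin{definition}
The \emph{noise spectrum} is the probability measure $\nu_n$ on $[0,1]$ that puts mass $\langle\psi_i,e_{ij}\rangle^2/\sigma_n^2$ at $\rho_{ij}$. A sequence of economies \emph{has spectrum $\nu$} if types are uniformly bounded, all prior probabilities are at least some $p_0>0$, and
\[
\sigma_n\to\infty,\qquad \E W/\sigma_n\to0,\qquad \nu_n\to\nu\ \text{ weakly}.
\]
\end{definition}

The condition on $\E W$ says that the decision is contested. If instead $|\E W|/\sigma_n\to\infty$, a constant rule is within $o(\sigma_n)$ of the maximal payoff, and there is no tradeoff on this scale.

The \emph{Gaussian economy} of $\nu$ consists of jointly Gaussian centered families $X(a)$ and $Y(a)$, indexed by $a\in L^2(\nu)$, with
\[
\E X(a)X(b)=\E Y(a)Y(b)=\int ab\dd\nu,\qquad \E X(a)Y(b)=\int\rho\,ab\dd\nu .
\]
Here $\rho$ is the variable of integration. Virtual surplus is $G=X(1)$. A rule is a measurable function $f(X)\in[0,1]$. Its payoff is $\E[fG]$ and its noise sensitivity is $\E|f(X)-f(Y)|$. Scoring rules are the half-spaces $\one\{X(a)>t\}$. Let $F_\nu$ and $F_\nu^{\scr}$ be the two frontiers.

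If $\nu$ has $d$ atoms, this is simply a problem in $\mathbb R^d$. Coordinate $j$ has correlation $\rho_j$ with its noisy copy and weight $\nu(\{\rho_j\})^{1/2}$ in $G$.

\begin{theorem}\label{thm:limit}
If a sequence of economies has spectrum $\nu$, then for every $\eta>0$,
\[
F_n(\eta)\to F_\nu(\eta)\qquad\text{and}\qquad F_n^{\scr}(\eta)\to F_\nu^{\scr}(\eta).
\]
If $\nu'$ dominates $\nu$ in the increasing convex order, then $F_{\nu'}\ge F_\nu$.
\end{theorem}

No restriction is placed on the rules, which may single out particular agents. The second statement says that less noise helps, and so does a mean-preserving spread of the noise.

\subsection{When Scoring Rules Are Optimal}
Let $\bar\rho$ be the mean of $\nu$, and suppose $\bar\rho<1$. The payoff-maximizing rule $\one\{G>0\}$ earns $\varphi(0)$ and has noise sensitivity $\bar\eta=\arccos(\bar\rho)/\pi$. The relevant budgets are therefore $0<\eta<\bar\eta$.

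\begin{theorem}\label{thm:dich}
\leavevmode
\begin{enumerate}
\item[(i)] If $\nu$ is a point mass, the deterministic threshold rules $\one\{G>t\}$ trace out the frontier. Moreover $F_\nu(\bar\eta-\Delta)\le\varphi(0)\,(1-\Delta/(2\bar\eta))$ for $0\le\Delta<\bar\eta$.
\item[(ii)] If $\nu$ is not a point mass, then $F_\nu^{\scr}(\eta)<F_\nu(\eta)$ for every $\eta\in(0,\bar\eta)$. With $\chi=\operatorname{Var}(\nu)/(1-\bar\rho^2)$,
\begin{equation}\label{eq:top}
F_\nu(\bar\eta-\Delta)=\varphi(0)\Big(1-\frac{\pi^2\Delta^2}{8\arcsin\chi}\Big)+o(\Delta^2)\qquad\text{as }\Delta\downarrow0 .
\end{equation}
\item[(iii)] Let $\nu$ put equal mass on $0$ and $1$. The noise sensitivity that scoring rules need to earn $F_\nu(0)+\Delta$, divided by the optimal one, tends to infinity as $\Delta\downarrow0$.
\end{enumerate}
\end{theorem}

Part (i) recovers the optimality of threshold rules in \citet{PE}. It extends that result to randomized response at a common rate on any type space. The hypothesis is fragile, however. For identical agents it requires the centered function $\psi_i$ to be an eigenvector of $Q_i$. For binary agents it requires essentially a common flip rate.

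\begin{example}
Let the values $0,1,3$ be equally likely, with $C=0$ and $\alpha=1$. The virtual values are
\[
(-2,-1,3)=\tfrac52(-1,0,1)+\tfrac12(1,-2,1).
\]
Let the noise move a report to each neighboring value at rate one for a time $s>0$. The two vectors on the right have eigenvalues $e^{-s}$ and $e^{-3s}$, so part (ii) applies. No assignment of scores to the three reports is optimal.
\end{example}

Lemma~\ref{lem:foc} below describes what the optimal rule does instead. It follows the sign of $G$ when $|G|>2\kappa$. Inside this band it also weighs the probability that a noisy recount would lead to provision. That probability depends on the composition of $G$, and it is bounded, so the optimal boundary is curved.

\subsection{The Size of the Frontier}
Define
\[
A(\eta)=\varphi(0)\Big(\int\frac{4\eta^2}{4\eta^2+1-\rho}\dd\nu\Big)^{1/2},\qquad B(\eta)=\varphi\big(\Phi^{-1}(\eta/2)\big).
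\]

\begin{theorem}\label{thm:size}
For every $\nu$ and every $\eta\in(0,1/2]$,
\[
\max\{A(\eta),B(\eta)\}\le F_\nu^{\scr}(\eta)\le F_\nu(\eta)\le2A(\eta)+2B(\eta).
\]
If $\nu$ is supported on $[1-\ve,1]$, then $F_\nu(\eta)\le F_\nu^{\scr}(\eta+\ve^{3/2}/2)$.
\end{theorem}

The two terms are two ways of being robust. The planner can rely on the components of virtual surplus that survive the noise, which earns $A$. She can also depart from the status quo only on overwhelming evidence, which earns $B$. In the last statement, the error $\ve^{3/2}/2$ should be compared with $\bar\eta$, which is of order $\sqrt{1-\bar\rho}$.

\section{Implementation under Noise}

Write $Q=\bigotimes_iQ_i$. Let $q_i(m)$ be the probability of provision when agent $i$ reports $m$ and the others are truthful.

\begin{lemma}\label{lem:impl}
A rule is implementable if and only if every $q_i$ is nondecreasing, and then \eqref{eq:W} holds. Every nondecreasing rule can be implemented with the same revenue in dominant strategies, with utilities averaged over the noise.
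\end{lemma}

The proof is in the appendix.

\begin{remark}
In the binary model of \citet{PE}, values are $(b\pm1)/2$ and $C=0$. With reports coded as $\pm1$, Lemma~\ref{lem:impl} gives
\[
\mathsf R[f]=(1-2\delta)\,\E\Big[f(y)\sum_iy_i\Big]+\frac{n(b-1)}2\,\E f .
\]
The arXiv version of that paper omits the factor $n$ in the last term, so the formulas agree only at $b=1$. For general $b$, the decision is contested when $\alpha=b$, and Theorem~\ref{thm:dich}(i) applies to that objective.
\end{remark}

\section{Noise in the Allocation Rule}

This section collects three tools. In the Gaussian economy put
\[
J(f)=\E[fG]-\kappa\NS[f].
\]
Let $V(\kappa)$ and $V^{\scr}(\kappa)$ be the suprema of $J$ over all rules and over half-spaces. Define $V_n$ and $V_n^{\scr}$ in the same way from $\Pi/\sigma_n-\kappa\NS$, the latter over implementable scoring rules.

\subsection{Cuts and Flows}
\begin{lemma}\label{lem:dual}
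Let $(X,Y)$ be any exchangeable pair and let $H(X)$ be square integrable. Then
\[
\max_{0\le f\le1}\Big\{\E[f(X)H(X)]-\kappa\E|f(X)-f(Y)|\Big\}
=\min_{g}\ \E\Big(H(X)-2\kappa\E[g(X,Y)\mid X]\Big)^+,
\]
where $g$ ranges over measurable flows. The maximum is attained by an indicator.
\end{lemma}
\begin{proof}
By exchangeability, every flow satisfies
\begin{equation}\label{eq:flow}
\E|f(X)-f(Y)|\ge\E\big[g(X,Y)(f(X)-f(Y))\big]=2\,\E[f(X)g(X,Y)].
\end{equation}
Equality holds when $g$ is the sign of $f(X)-f(Y)$. So the left side of the lemma is
\[
\max_f\min_g\E[f(H-2\kappa g)].
\]
Both sets are convex and weakly compact in $L^2$, and the objective is affine and continuous in each argument. The minimax theorem \citep{Sion} lets us exchange the two operations, and maximizing over $f$ pointwise gives the right side. By \eqref{eq:coarea}, almost every level set of a maximizer is a maximizer.
\end{proof}

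\subsection{The First-Order Condition}
We can write
\begin{equation}\label{eq:split}
X=X_1+X_2,\qquad Y=X_1+X_2',
\end{equation}
with three independent Gaussian families. The covariance of $X_1$ is $\int\rho\,ab\dd\nu$, and that of $X_2$ and $X_2'$ is $\int(1-\rho)ab\dd\nu$. The operator $Tf=\E[f(Y)\mid X]$ is therefore self-adjoint, and $\langle f,Tf\rangle=\E\big(\E[f\mid X_1]^2\big)\ge0$.

\begin{lemma}\label{lem:foc}
For an indicator $f$, let $h_f=G+2\kappa(2Tf-1)$. For every indicator $f'$,
\begin{equation}\label{eq:expand}
J(f')-J(f)=\E[(f'-f)h_f]+2\kappa\langle f'-f,T(f'-f)\rangle .
\end{equation}
Consequently
\begin{equation}\label{eq:gap}
V(\kappa)-J(f)\ge\E[h_f^+-fh_f]\ge\E\big[(1-f)(G-2\kappa)^++f\,(-G-2\kappa)^+\big].
\end{equation}
In particular, an optimal indicator equals $1$ where $h_f>0$ and $0$ where $h_f<0$.
\end{lemma}
\begin{proof}
For indicators, $\NS[f]=2\E f-2\langle f,Tf\rangle$. Expanding this gives \eqref{eq:expand}. Now take $f'=\one\{h_f>0\}$, drop the quadratic term, and use $|h_f-G|\le2\kappa$.
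\end{proof}

\subsection{Scoring Rules}
Write $\|\cdot\|$ for the norm of $L^2(\nu)$, and let $D(a)=\int(1-\rho)a^2\dd\nu$. Two standard Gaussians with correlation $1-D$ fall on opposite sides of $t$ with probability
\begin{equation}\label{eq:N}
N(t,D)=\frac1\pi\int_0^{\arccos(1-D)}\exp\Big(-\frac{t^2}{1+\cos\theta}\Big)\dd\theta .
\end{equation}
This is the integrated form of the formula for the derivative of a bivariate Gaussian orthant probability in the correlation. For $\mu\ge0$ put
\begin{equation}\label{eq:res}
a_\mu(\rho)=\frac1{1+\mu(1-\rho)},\qquad\text{so that}\qquad\|a_\mu\|^2+\mu D(a_\mu)=\int a_\mu\dd\nu .
\end{equation}

\begin{lemma}\label{lem:score}
Let $J(a,t)=\varphi(t)\int a\dd\nu-\kappa N(t,D(a))$. Then $V^{\scr}(\kappa)$ is the supremum of $J(a,t)$ over $\|a\|\le1$ and $t\in[-\infty,\infty]$. It is also the supremum of $J$ over the half-spaces $\one\{X(a_\mu)>t\}$.
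\end{lemma}
\begin{proof}
Let $Z$ be a public standard Gaussian, the same at $X$ and at $Y$. The rule
\[
\one\big\{X(a)+(1-\|a\|^2)^{1/2}Z>t\big\}
\]
is a lottery over half-spaces with normal $a$, and its value is $J(a,t)$. This proves the first claim.

For the second, fix $a$ and write $D=D(a)$. Let $b_\mu=a_\mu/\|a_\mu\|$ and $D_\mu=D(b_\mu)$. Cauchy--Schwarz and \eqref{eq:res} give
\[
\Big(\int a\dd\nu\Big)^2\le(1+\mu D)\int a_\mu\dd\nu=\frac{1+\mu D}{1+\mu D_\mu}\Big(\int b_\mu\dd\nu\Big)^2 .
\]
If $D\ge D_0$, then $b_0=1$ is at least as good as $a$. If $D=D_\mu$ for some $\mu$, then so is $b_\mu$. Otherwise $D<D_\mu$ for all $\mu$, by continuity. In that case put
\[
c=\Big(\frac{1+\mu D}{1+\mu D_\mu}\Big)^{1/2}b_\mu .
\]
Then $\|c\|\le1$, $\int c\dd\nu\ge\int a\dd\nu$ and $D(c)\le D+1/\mu$. Let $\mu\to\infty$.
\end{proof}

In a finite economy the corresponding scores are
\[
a_\mu(Q_i)\psi_i=(1-p)\sum_{k\ge0}p^kQ_i^k\psi_i,\qquad p=\frac\mu{1+\mu}.
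\]
They are nondecreasing, so the rules are implementable. The best scores are thus discounted averages of what a report is expected to be worth after further rounds of noise.

\section{Proof of the Main Results}

\subsection{Proof of Theorem~\ref{thm:finite}}
The objective \eqref{eq:rof} is strongly convex on a finite-dimensional space. Its subgradient condition is \eqref{eq:iron}, after we replace the subgradient of the absolute value by its antisymmetric part. Uniqueness gives symmetry in identical agents.

For monotonicity, replace $|z|$ in \eqref{eq:rof} by $h(z)=(z^2+\ve^2)^{1/2}$. The objectives converge uniformly as $\ve\to0$, so the minimizers $v_\ve$ converge to $v$. Put $\tau=1/(1+2\kappa/\ve)$. Then $v_\ve$ is a fixed point of
\[
(Mu)(y)=\tau W(y)+\E\big[(1-\tau)u(y)-2\kappa\tau\,h'(u(y)-u(x))\,\big|\,y\big].
\]
Since $0\le h''\le1/\ve$, the expression inside the expectation is nondecreasing in both $u(y)$ and $u(x)$. So $M$ preserves order. Also $M(u+c)=Mu+(1-\tau)c$ for constants $c$. Hence $M$ is a contraction in the supremum norm.

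Suppose that $u$ is nondecreasing and $y\le y'$. By Assumption~\ref{as:noise}, $W(y)\le W(y')$, and the laws $Q(y,\cdot)$ and $Q(y',\cdot)$ can be coupled so that $x\le x'$. Hence $Mu(y)\le Mu(y')$. Iterating from $u=0$ shows that $v_\ve$ is nondecreasing, and so is $v$. This proves (i).

By \eqref{eq:flow} and \eqref{eq:iron}, every rule satisfies
\[
\Pi[f]-\kappa\NS[f]\le\E[fv]\le\E v^+ .
\]
Both inequalities are equalities for $f=\one\{v>0\}$, because $g(y,x)=f(y)-f(x)$ whenever $f(y)\ne f(x)$. The second is an equality only if $f=1$ on $\{v>0\}$ and $f=0$ on $\{v<0\}$. This proves (ii).

For (iii), let $K$ be the convex hull of the vectors $(\mathsf R,\mathsf S,-\NS)$ of the deterministic, nondecreasing, symmetric rules. Suppose the vector of some implementable rule is not dominated by a point of $K$. Then a nonzero, nonnegative linear functional separates it strictly from $K$. Up to scale, this functional is $\Pi-\kappa\NS$ for some $\alpha$ and some $\kappa>0$, or $\Pi$, or $-\NS$. These are maximized by $\one\{v>0\}$, by $\one\{W>0\}$ and by a constant, respectively. All three rules have their vectors in $K$, a contradiction. An undominated point of a polytope in $\mathbb R^3$ is a mixture of at most three vertices. Lemma~\ref{lem:impl} gives dominant strategies.\qed

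\subsection{Proof of Theorem~\ref{thm:limit}}
Let $\tilde\psi_i=\psi_i-\E\psi_i$. For $m\ge0$ define the tallies
\[
G_m(y)=\sigma_n^{-1}\sum_i(Q_i^m\tilde\psi_i)(y_i).
\]
Then $W/\sigma_n=G_0+o(1)$, each summand is uniformly $O(1/\sigma_n)$, and
\[
\E\,G_m(y)G_l(y)=\int\rho^{m+l}\dd\nu_n,\qquad\E[G_m(x)\mid y]=G_{m+1}(y).
\]
By the central limit theorem, any finite set of the pairs $(G_m(y),G_m(x))$ converges jointly in law to the pairs $(X(\rho^m),Y(\rho^m))$. Polynomials are dense in $L^2(\nu)$, so the variables $X(\rho^m)$ generate the $\sigma$-field of $X$. Write $\mathbf G=(G_0,\dots,G_d)$.

\subsubsection*{Step (i): the lower bound}
Every Gaussian rule is an $L^2$ limit of continuous $[0,1]$-valued functions of finitely many $X(\rho^m)$, and $J$ is continuous in $L^2$. Apply such a function to $\mathbf G(y)$. Its value converges to its Gaussian value, since $G_0$ is bounded in $L^2$. Hence $\liminf V_n(\kappa)\ge V(\kappa)$.

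\subsubsection*{Step (ii): the upper bound}
Take a minimizing flow for the Gaussian economy in Lemma~\ref{lem:dual}. Approximate it in $L^1$ by a Lipschitz flow $g$ that depends only on the coordinates $m\le d$. We use $g(\mathbf G(y),\mathbf G(x))$ as a flow in the finite economy.

Conditionally on $y$, the vector $\mathbf G(x)-(G_1,\dots,G_{d+1})(y)$ is a sum of independent centered vectors of size $O(1/\sigma_n)$. Its conditional covariance matrix has mean
\[
\Big(\int\rho^{m+l}(1-\rho^2)\dd\nu_n\Big)_{m,l\le d}.
\]
Each entry of this random matrix is a sum of independent terms. The terms are $O(\sigma_n^{-2})$, and their expected absolute values sum to at most one. So the entry has variance $O(\sigma_n^{-2})$. The matrix therefore converges in probability to the same expression with $\nu$ in place of $\nu_n$, which we call $\Gamma$.

Let $\xi\sim\mathcal N(0,\Gamma)$ and put
\[
k(u_0,\dots,u_{d+1})=\E\,g\big((u_0,\dots,u_d),\ (u_1,\dots,u_{d+1})+\xi\big).
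\]
Since $g$ is bounded and Lipschitz, the Lindeberg theorem applied conditionally on $y$ gives
\[
\E[g(\mathbf G(y),\mathbf G(x))\mid y]-k(G_0(y),\dots,G_{d+1}(y))\to0\quad\text{in probability}.
\]
In the Gaussian economy, $\E[g\mid X]=k(X(1),\dots,X(\rho^{d+1}))$ exactly. Lemma~\ref{lem:dual} now yields
\[
\limsup V_n(\kappa)\le\E\big(G-2\kappa\E[g\mid X]\big)^+ .
\]
The right side can be made arbitrarily close to $V(\kappa)$. So $V_n(\kappa)\to V(\kappa)$.

\subsubsection*{Step (iii): scoring rules}
The scores $a_\mu(Q_i)\psi_i$ are bounded and nondecreasing. The central limit theorem and Lemma~\ref{lem:score} therefore give $\liminf V_n^{\scr}(\kappa)\ge V^{\scr}(\kappa)$.

For the converse, take any sequence of scoring rules, with centered scores. First suppose that the scores are \emph{diffuse}: $\sum_i\E s_i^2=1$ and $\max_i\|s_i\|_\infty\to0$. Regard $s=(s_i)$ and $\psi=(\tilde\psi_i/\sigma_n)$ as unit vectors in $\bigoplus_iL^2(\pi_i)$, and let $P=\bigoplus_iQ_i$. Pass to a subsequence along which the following converge:
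\begin{itemize}
\item the thresholds, to some $t\in[-\infty,\infty]$;
\item $\langle s,(I-P)s\rangle$, to some $D$;
\item $\langle s,p(P)\psi\rangle$, for every polynomial $p$.
\end{itemize}
The last limit is at most $\|p\|$ in absolute value. So it equals $\int ap\dd\nu$ for some $a$ with $\|a\|\le1$. Since $I-P$ is positive semidefinite,
\[
\langle s,(I-P)s\rangle\ge2\langle s,(I-P)p(P)\psi\rangle-\langle p(P)\psi,(I-P)p(P)\psi\rangle .
\]
Taking the limit and then letting $p\to a$ gives $D\ge D(a)$. By the central limit theorem, the value of the rules converges to
\[
\varphi(t)\int a\dd\nu-\kappa N(t,D)\le J(a,t)\le V^{\scr}(\kappa).
\]

For general scores, order the agents so that the standard deviations satisfy $\omega_1\ge\omega_2\ge\cdots$. Put
\[
\tau_m^2=\sum_{i\ge m}\omega_i^2,\qquad L=\lfloor\sqrt{\sigma_n}\rfloor,\qquad\ve=L^{-1/4}.
\]
Any $2L$ agents contribute $o(1)$ to $G_0$, uniformly. There are two cases.

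\emph{Case 1: $\omega_m\le\ve\tau_m$ for some $m\le2L$.} Let $f_z$ be the rule obtained by fixing the signals of the first $m-1$ agents at $z$. Replacing their matrices $Q_i$ by the identity increases $Q$ in the semidefinite order. As $\NS[f]=2\E f-2\langle f,Qf\rangle$, this gives $\NS[f]\ge\E_z\NS[f_z]$. Also $\Pi[f]=\E_z\Pi[f_z]+o(\sigma_n)$. So some $f_z$ is as good as $f$, up to $o(1)$. This rule is constant if $\tau_m=0$. Otherwise it is diffuse after division by $\tau_m$, because $\|s_i\|_\infty\le\omega_i/\sqrt{p_0}$.

\emph{Case 2: $\omega_m>\ve\tau_m$ for all $m\le2L$.} Then
\[
\tau_{2L}^2\le(1-\ve^2)^L\tau_L^2\le\sqrt L\,e^{-\sqrt L}\,\omega_L^2 .
\]
So the agents after the first $2L$ contribute $o(\omega_L)$ to the total score, in probability.

We use the Kolmogorov--Rogozin inequality \citep{Rogozin}. Suppose that each of $L$ independent variables misses every interval of length $\ell$ with probability at least $p_0$. Then their sum lies in any such interval with probability $O((p_0L)^{-1/2})$. This applies to the first $L$ scores with $\ell=\omega_L$, since each has range at least $2\omega_L$. Hence $f$ agrees, with probability $1-o(1)$, with a function of the first $2L$ signals. Its normalized payoff is then $o(1)$, while $V^{\scr}(\kappa)\ge0$.

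In both cases the limiting value is at most $V^{\scr}(\kappa)$. So $V_n^{\scr}(\kappa)\to V^{\scr}(\kappa)$.

\subsubsection*{Step (iv): from prices to budgets}
By Theorem~\ref{thm:finite}, $V_n$ is attained by an implementable rule. Each of the four frontiers is concave and nondecreasing. So, with the matching value function,
\begin{equation}\label{eq:conj}
F(\eta)=\inf_{\kappa\ge0}\{V(\kappa)+\kappa\eta\}\qquad(\eta>0).
\end{equation}
The value functions are nonnegative and $1$-Lipschitz in $\kappa$. They therefore converge uniformly on compact sets, and the infima can be restricted to a common compact set. Hence the frontiers converge.

\subsubsection*{Step (v): comparative statics}
By the theorem of \citet{Strassen}, increasing convex dominance gives a coupling $\lambda$ of $\rho\sim\nu$ and $\rho'\sim\nu'$ with $\E[\rho'\mid\rho]\ge\rho$. Build the Gaussian economy on $L^2(\lambda)$, with cross-covariance $\int\rho'ab\dd\lambda$.

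The subspace $L^2(\nu')$ contains $1$ and is invariant under multiplication by $\rho'$. So the pair $(X,Y)$ on its orthogonal complement is independent of the pair on $L^2(\nu')$. Averaging a rule over the complement preserves its payoff and, by Jensen's inequality, does not raise its noise sensitivity. The frontier of this economy is thus $F_{\nu'}$.

On the subspace $L^2(\nu)$, the cross-covariance is multiplication by $\E[\rho'\mid\rho]$, which is at least $\rho$. On the $k$th Wiener chaos, $T$ acts as the $k$th tensor power of the cross-covariance operator. So each indicator rule for $\nu$ has weakly lower noise sensitivity in the new economy, and the same payoff. By \eqref{eq:coarea}, $F_{\nu'}\ge F_\nu$.\qed

\subsection{Proof of Theorem~\ref{thm:dich}}
\subsubsection*{Part (i)}
Here every rule is a function of $G$. Among sets of a given probability, an upper half-line maximizes the payoff. By the inequality of \citet{Borell}, it also minimizes noise sensitivity. So lotteries over thresholds attain the frontier.

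Write $N(t)=N(t,1-\bar\rho)$ and $c=((1-\bar\rho)/(1+\bar\rho))^{1/2}$. Both $N$ and $\varphi$ are even, and
\[
N'(t)=-2\varphi(t)\,(2\Phi(ct)-1).
\]
For $t>0$ the curve $(N(t),\varphi(t))$ therefore has slope $t/(4\Phi(ct)-2)$. This slope increases in $t$, while $N(t)$ decreases. So the curve is concave and lotteries are not needed. Finally, \eqref{eq:N} gives
\[
\bar\eta-N(t)\le\bar\eta\,(1-e^{-t^2})\le2\bar\eta\,(1-\varphi(t)/\varphi(0)),
\]
which is the stated bound.

\subsubsection*{Part (ii)}
We first show that $V^{\scr}(\kappa)<V(\kappa)$ for every $\kappa>0$. Suppose instead that $J(f_k)\to V(\kappa)$ for half-spaces $f_k$ with unit normals $a_k$ and thresholds $t_k$. Along a subsequence, $\int a_k\dd\nu\to\gamma$ and $t_k\to t\in[-\infty,\infty]$.

The last expression in \eqref{eq:gap} is a continuous function of these two parameters. It is positive unless $\gamma=1$ and $t$ is finite. Hence $a_k\to1$ in $L^2(\nu)$, and $f=\one\{G>t\}$ is optimal. For this rule,
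\[
h_f=G+2\kappa\Big(2\Phi\Big(\frac{X(\rho)-t}{s}\Big)-1\Big),\qquad s^2=1-\int\rho^2\dd\nu>0 .
\]
As $\nu$ is not a point mass, $(G,X(\rho))$ has a positive density on $\mathbb R^2$. By Lemma~\ref{lem:foc} and continuity, $h_f$ vanishes on the whole line $G=t$. But $h_f$ is strictly increasing in $X(\rho)$, a contradiction.

Now fix $\eta\in(0,\bar\eta)$. The value $F_\nu(\eta)$ is attained, by weak compactness. Only $\one\{G>0\}$ earns $\varphi(0)$, so $F_\nu(\eta)<F_\nu(\bar\eta)$. The concave function $F_\nu$ thus has a supergradient $\kappa\in(0,\infty)$ at $\eta$, and
\[
F_\nu^{\scr}(\eta)\le V^{\scr}(\kappa)+\kappa\eta<V(\kappa)+\kappa\eta=F_\nu(\eta).
\]

For \eqref{eq:top}, let $f_0=\one\{G>0\}$, $h=h_{f_0}$ and $f_1=\one\{h>0\}$. Both $f_1$ and any optimal indicator agree with $f_0$ where $|G|>2\kappa$. For these rules the quadratic term in \eqref{eq:expand} lies between zero and
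\[
2\kappa\,\Prob\big(|X(1)|\le2\kappa,\ |Y(1)|\le2\kappa\big)=O(\kappa^3).
\]
The linear term is maximized by $f_1$. Hence
\[
V(\kappa)=\varphi(0)-\kappa\bar\eta+\E[(f_1-f_0)h]+O(\kappa^3).
\]

Write $X(\rho)=\bar\rho G+\operatorname{Var}(\nu)^{1/2}Z$, with $Z$ a standard Gaussian independent of $G$. Put $\zeta=2\Phi(\operatorname{Var}(\nu)^{1/2}Z/s)-1$. Substituting $G=\kappa u$ and using dominated convergence,
\[
\kappa^{-2}\,\E[(f_1-f_0)h]\to\varphi(0)\,\E\int|u+2\zeta|\,\one\{u(u+2\zeta)<0\}\dd u=2\varphi(0)\,\E\zeta^2 .
\]
The moment $\E\zeta^2$ is the expected product of the signs of two Gaussians with correlation
\[
\frac{\operatorname{Var}(\nu)}{\operatorname{Var}(\nu)+s^2}=\chi .
\]
It therefore equals $(2/\pi)\arcsin\chi$. So the convex function $V(\kappa)-\varphi(0)+\kappa\bar\eta$ equals $(c+o(1))\kappa^2$, with $c=(4/\pi)\varphi(0)\arcsin\chi$. By \eqref{eq:conj},
\[
F_\nu(\bar\eta-\Delta)=\varphi(0)-\frac{\Delta^2}{4c}+o(\Delta^2).
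\]
This is \eqref{eq:top}, because $\varphi(0)^2=1/(2\pi)$.

\subsubsection*{Part (iii)}
Here $G=(Z_0+Z_1)/\sqrt2$, where the noise redraws $Z_0$ and leaves $Z_1$ unchanged. A rule with no noise sensitivity depends only on $Z_1$, so $F_\nu(0)=\varphi(0)/\sqrt2$.

Consider the rule that follows the sign of $Z_0$ when $|Z_0|>t$, and the sign of $Z_1$ otherwise. Put $q=\Phi(-t)$. Its noise sensitivity is at most $2q$, and its payoff is
\[
F_\nu(0)+\frac{\varphi(t)-2q\varphi(0)}{\sqrt2}.
\]
Since $\varphi(t)/q\to\infty$, a gain of $\Delta$ requires noise sensitivity only $o(\Delta)$.

Now take a half-space with threshold $t$ whose unit normal has weight $\pm r$ on $Z_0$. Its payoff is at most $(1+r)\varphi(t)/\sqrt2$. If $\varphi(t)\le\varphi(0)/2$, this is at most $F_\nu(0)$. Otherwise $e^{-t^2}>1/4$, and \eqref{eq:N} shows that its noise sensitivity is at least $r/(4\pi)$. In both cases its payoff is at most $F_\nu(0)(1+4\pi\NS)$. This bound is linear, so it passes to lotteries. They therefore need noise sensitivity at least $\Delta/(4\pi F_\nu(0))$.\qed

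\subsection{Proof of Theorem~\ref{thm:size}}
We use two elementary facts. If $0\le f\le1$ and $Z$ is a centered Gaussian with standard deviation $s$, then $\E[fZ]\le\varphi(0)s$. For $0\le z\le1$,
\begin{equation}\label{eq:arccos}
\arccos(1-z)\le\sqrt{2z}+\Big(\frac\pi2-\sqrt2\Big)z^{3/2}\le\frac\pi2\sqrt z ,
\end{equation}
because $\arccos(1-z)/\sqrt z$ has a power series with positive coefficients.

For $\|a\|\le1$, let $\ell_a$ be the lottery that uses $\one\{X(a)>0\}$ with probability $\|a\|$ and otherwise never provides the good. Its payoff is $\varphi(0)\int a\dd\nu$. Its noise sensitivity is
\begin{equation}\label{eq:lottery}
\frac{\|a\|}\pi\arccos\Big(1-\frac{D(a)}{\|a\|^2}\Big)\le\frac12\sqrt{D(a)} .
\end{equation}
Throughout, put $\mu=1/(4\eta^2)$ and $m=\int a_\mu\dd\nu$, so that $A(\eta)=\varphi(0)\sqrt m$.

\subsubsection*{The lower bound}
The threshold rule that provides the good with probability $\eta/2$ has noise sensitivity at most $\eta$ and earns $B(\eta)$. By \eqref{eq:res}, the function $a=a_\mu/\sqrt m$ has $\|a\|\le1$ and $D(a)\le4\eta^2$. So $\ell_a$ has noise sensitivity at most $\eta$ and earns $A(\eta)$.

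\subsubsection*{The upper bound}
Let $f$ be an indicator with noise sensitivity $\eta_f$. In the decomposition \eqref{eq:split}, let $u=\E[f\mid X_1]$, so that $\eta_f=2\E[u(1-u)]$. Put $k(u)=3u^2-2u^3$. Then
\[
\E\,k'(u)=3\eta_f,\qquad\E|f-k(u)|=\E\big[u(1-u)\big(1+4u(1-u)\big)\big]\le\eta_f .
\]
Since $|f-k(u)|\le1$, the product $(f-k(u))G$ has expectation at most that of $|G|$ restricted to its top tail of probability $\eta_f$. That is,
\[
\E[(f-k(u))G]\le2B(\eta_f).
\]

Next, split the constant function as $1=a_\mu+\mu(1-\rho)a_\mu$. As $u$ depends only on $X_1$,
\[
\E[k(u)G]=\E[k(u)X_1(a_\mu)]+\E[k(u)X_1(\mu(1-\rho)a_\mu)].
\]
The first term is at most $\varphi(0)\|a_\mu\|$. For the second, note that for every $b$,
\[
\E\big[X_1(\mu(1-\rho)a_\mu)\,X_1(b)\big]=\E\big[X_2(\mu\rho a_\mu)\,X_2(b)\big].
\]
Gaussian integration by parts, once in $X_1$ and once in $X_2$, therefore gives
\[
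\E[k(u)X_1(\mu(1-\rho)a_\mu)]=\E[k'(u)\,f\,X_2(\mu\rho a_\mu)].
\]
This holds first for smooth $[0,1]$-valued functions $f$ of finitely many coordinates, and then for all rules by approximation in $L^2$.

The standard deviation of $X_2(\mu\rho a_\mu)$ is at most $\mu\sqrt{D(a_\mu)}$, and $k'\ge0$. Conditioning on $X_1$ thus bounds the second term by $3\eta_f\varphi(0)\mu\sqrt{D(a_\mu)}$. Altogether,
\[
\E[fG]\le\varphi(0)\Big(\|a_\mu\|+3\eta_f\,\mu\sqrt{D(a_\mu)}\Big)+2B(\eta_f).
\]
The right side is concave and nondecreasing in $\eta_f\in[0,1]$. By \eqref{eq:coarea}, the bound holds with $\eta$ in place of $\eta_f$ for every rule with $\NS\le\eta$. Now $3\eta\mu=\frac32\sqrt\mu$. Cauchy--Schwarz and \eqref{eq:res} bound the first term by $\frac{\sqrt{13}}2A(\eta)\le2A(\eta)$.

\subsubsection*{Small noise}
Let $\nu$ be supported on $[1-\ve,1]$, and let $f$ be any rule. Define $a\in L^2(\nu)$ by
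\[
\E[fX(b)]=\varphi(0)\int ab\dd\nu\qquad\text{for all }b.
\]
Then $\|a\|\le1$, and $\ell_a$ has the same payoff as $f$. If $D(a)=0$, then $\ell_a$ has no noise sensitivity and we are done. Otherwise \eqref{eq:arccos} and \eqref{eq:lottery} give
\[
\NS[\ell_a]\le\frac{\sqrt{2D(a)}}\pi+0.05\,\ve^{3/2}.
\]

Now apply \eqref{eq:flow} to $f$, with $g$ the sign of $X(a)-Y(a)$. We have $\E[g\mid X]=2\Phi(X(c))-1$, where
\[
c=\frac{(1-\rho)a}{\|(1-\rho^2)^{1/2}a\|},\qquad\|c\|^2\le\ve,\qquad\int ac\dd\nu\ge\sqrt{D(a)/2}.
\]
Use $|2\Phi(z)-1-2\varphi(0)z|\le\varphi(0)|z|^3/3$, and the fact that a standard Gaussian has third absolute moment $4\varphi(0)$. This gives
\[
\NS[f]\ge4\varphi(0)^2\sqrt{D(a)/2}-\frac83\varphi(0)^2\ve^{3/2}
=\frac{\sqrt{2D(a)}}\pi-\frac4{3\pi}\ve^{3/2}.
\]
Hence $\NS[\ell_a]\le\NS[f]+\ve^{3/2}/2$.\qed

\section{Conclusion}
For a single public good, the tradeoff between payoff and noise sensitivity has an exact solution in every finite economy of our model. In large contested economies it is governed by the noise spectrum. Counting votes is optimal in the binary model because that spectrum is a single point. With any other spectrum, the planner should use the composition of virtual surplus, and not only its total, to settle close decisions.

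Theorem~\ref{thm:finite} also covers a divisible good. Suppose the planner chooses a level $z\in[0,1]$ at an additional continuous convex cost $c(z)$, and sensitivity is the expected absolute change in the level. By \eqref{eq:flow} and \eqref{eq:iron}, it is optimal to choose the smallest maximizer of $z\,v(y)-c(z)$.

We have not solved the problem for three or more unordered alternatives, which includes auctions. There \eqref{eq:coarea} has no counterpart, and Lemma~\ref{lem:dual} is no longer exact. The best constant in Theorem~\ref{thm:size} also remains open.

\appendix
\section{Proof of Lemma~\ref{lem:impl}}
The matrix $Q$ is invertible. So any function $p_i$ of the report profile is the expected payment under some transfer rule, namely $Q^{-1}p_i$. The incentive and participation constraints are therefore those of a noise-free problem with allocation $Qf$.

Let $\theta^1<\dots<\theta^K$ be the types of agent $i$. Adding the incentive constraints of two types shows that $q_i$ must be nondecreasing. The adjacent downward constraints and the participation constraint of $\theta^1$ show that type $\theta^k$ has utility at least
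\[
\sum_{l<k}(\theta^{l+1}-\theta^l)\,q_i(\theta^l).
\]
If $q_i$ is nondecreasing, the payments that leave exactly these utilities satisfy all the constraints. Summation by parts shows that the expected payment is then
\[
\E[w_i(x_i)q_i(x_i)]=\E[w_i(x_i)f(y)].
\]
By reversibility, $\E[w_i(x_i)\mid y]=(Q_iw_i)(y_i)$. The same identity with $x_i$ in place of $w_i(x_i)$ gives the surplus, and \eqref{eq:W} follows.

If $f$ is nondecreasing, so is $Qf$. The same payments can then be defined separately for each profile of the other agents' reports. Truthful reporting becomes dominant, and expected revenue is unchanged.\qed

\begin{thebibliography}{99}
\bibitem[Borell(1985)]{Borell} C.~Borell. Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 70, 1--13, 1985.
\bibitem[Chambolle and Darbon(2009)]{CD} A.~Chambolle and J.~Darbon. On total variation minimization and surface evolution using parametric maximum flows. \emph{International Journal of Computer Vision} 84, 288--307, 2009.
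\bibitem[Dwork et~al.(2006)]{DMNS} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{Theory of Cryptography}, 265--284, 2006.
\bibitem[Heilman(2026)]{Heilman} S.~Heilman. Sharp hardness for MAX-3-CUT and Quantum MAX-CUT. arXiv:2608.00333, 2026.
\bibitem[Heilman et~al.(2016)]{HMN} S.~Heilman, E.~Mossel and J.~Neeman. Standard simplices and pluralities are not the most noise stable. \emph{Israel Journal of Mathematics} 213, 33--53, 2016.
\bibitem[Ledoux(1994)]{Ledoux} M.~Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. \emph{Bulletin des Sciences Math\'ematiques} 118, 485--510, 1994.
\bibitem[Lu(2026)]{Lu} Z.~Lu. Symmetry breaking and phase transitions in Gaussian noise stability. arXiv:2612.31389, 2026.
\bibitem[Mailath and Postlewaite(1990)]{MP} G.~Mailath and A.~Postlewaite. Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies} 57, 351--367, 1990.
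\bibitem[Maz\'on et~al.(2019)]{MST} J.~M. Maz\'on, M.~Solera and J.~Toledo. $(BV,L^p)$-decomposition, $p=1,2$, of functions in metric random walk spaces. arXiv:1907.10650, 2019.
\bibitem[Mossel(2010)]{Mossel} E.~Mossel. Gaussian bounds for noise correlation of functions. \emph{Geometric and Functional Analysis} 19, 1713--1756, 2010.
\bibitem[Mossel et~al.(2010)]{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics} 171, 295--341, 2010.
\bibitem[Myerson(1981)]{Myerson} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73, 1981.
\bibitem[Neeman(2014)]{Neeman} J.~Neeman. Testing surface area with arbitrary accuracy. \emph{Proceedings of STOC}, 2014.
\bibitem[Pourbabaee and Echenique(2025)]{PE} F.~Pourbabaee and F.~Echenique. Binary mechanisms under privacy-preserving noise. \emph{Journal of Economic Theory}, article 105965, 2025. arXiv:2301.06967.
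\bibitem[Rogozin(1961)]{Rogozin} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory of Probability and Its Applications} 6, 94--97, 1961.
\bibitem[Rudin et~al.(1992)]{ROF} L.~Rudin, S.~Osher and E.~Fatemi. Nonlinear total variation based noise removal algorithms. \emph{Physica D} 60, 259--268, 1992.
\bibitem[Servedio(2007)]{Servedio} R.~Servedio. Every linear threshold function has a low-weight approximator. \emph{Computational Complexity} 16, 180--209, 2007.
\bibitem[Sion(1958)]{Sion} M.~Sion. On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176, 1958.
\bibitem[Strassen(1965)]{Strassen} V.~Strassen. The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439, 1965.
\bibitem[Warner(1965)]{Warner} S.~Warner. Randomized response: a survey technique for eliminating evasive answer bias. \emph{Journal of the American Statistical Association} 60, 63--69, 1965.
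\end{thebibliography}

\end{document}
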